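# Coupled perturbations of charged black branes: the Gubser–Mitra conjecture without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Gubser–Mitra conjecture for the non-extremal magnetic black $p$-branes of gravity coupled to scalars and form fields, with no symmetry assumption on the perturbation: growing modes exist if and only if the specific heat is negative. The brane may carry several charges, and its transverse sphere may be replaced by any Einstein manifold satisfying the Gibbons–Hartnoll bound. As a consequence we obtain the exact range of mode stability of the black D3, M2 and M5-branes in the full bosonic equations of type IIB and eleven-dimensional supergravity. As in Giorgi's approach to Kerr–Newman, we do not decouple the perturbation equations, and work with the energy of the coupled system.

## 1. Introduction

A central question about black holes with extended horizons is whether their stability can be read off from their thermodynamics. We consider gravity coupled to scalars $\phi\in\mathbb R^d$, $d\ge0$, and to finitely many closed $n$-forms $F^I$, with Lagrangian
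$$\mathrm{Scal}(g)-\tfrac12|d\phi|^2-\tfrac12\sum_Ie^{a_I\cdot\phi}|F^I|^2. \tag{1.1}$$
The dimension is $D=n+p+2$, with $n\ge2$ and $p\ge1$, and we set $m=n-1$. The couplings satisfy the usual orthogonality relation
$$a_I\cdot a_J+\frac{2m(p+1)}{D-2}=\Delta_I\delta_{IJ}, \tag{1.2}$$
which for a single form just defines $\Delta$.

Let $(\Sigma,g_\Sigma)$ be a closed connected oriented $n$-manifold with $\mathrm{Ric}=m\,g_\Sigma$, for instance the unit sphere. The **black $p$-branes** [2, 3, 4] are
$$g=-N^2dt^2+d\rho^2+R^2g_\Sigma+B^2|dx|^2,\qquad \phi=-\sum_I\frac{2a_I}{\Delta_I}\log H_I,\qquad F^I=Q_I\,\mathrm{vol}_\Sigma . \tag{1.3}$$
Here $x\in\mathbb R^p$ and, for parameters $r_0>0$ and $\alpha_I>0$,
$$f=1-\frac{r_0^m}{r^m},\qquad H_I=1+\frac{r_0^m}{r^m}\sinh^2\alpha_I,\qquad Q_I=\frac{m\,r_0^m}{\sqrt{\Delta_I}}\sinh2\alpha_I,$$
$$B=\prod_IH_I^{-\frac{2m}{\Delta_I(D-2)}},\qquad N=\sqrt f\,B,\qquad R=r\prod_IH_I^{\frac{2(p+1)}{\Delta_I(D-2)}},\qquad d\rho=\frac{R\,dr}{r\sqrt f}.$$

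The area density is $\mathcal A=R^nB^p=r^n\prod H_I^{2/\Delta_I}$. The horizon $\rho=0$ has area density $\mathcal A_0=\mathcal A(r_0)$ and surface gravity $\kappa=\frac m{2r_0}\prod(\cosh\alpha_I)^{-4/\Delta_I}$. At fixed charges,
$$\frac{d\log\kappa}{d\log r_0}=\mathfrak c-1,\qquad \frac{d\log\mathcal A_0}{d\log r_0}=n-\mathfrak c>0,\qquad \mathfrak c:=\sum_I\frac{2m}{\Delta_I}\Big(1-\frac1{\cosh2\alpha_I}\Big). \tag{1.4}$$
The specific heat is therefore negative exactly when $\mathfrak c<1$.

Gregory and Laflamme [5] found that black branes can be unstable at long wavelengths. The **Gubser–Mitra conjecture** [6] asserts that this happens exactly when the brane is locally thermodynamically unstable. It fails for some other scalar couplings [11], so it has to be proved family by family. The charges of (1.3) cannot be redistributed, and the conjecture has two halves:

1. *instability*: if $\mathfrak c<1$, some mode grows;
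2. *stability*: if $\mathfrak c\ge1$, no mode of any kind grows.

Reall [7] gave a semiclassical argument for single-charge branes. It was confirmed numerically in [8] and, for the D3-brane, in [9]; see also [10]. For vacuum branes, the first half follows from the work of Hollands–Wald [12] and Prabhu–Wald [13]. Collingbourne [14] constructed the growing mode of the five-dimensional black string directly.

### 1.1 Why the analysis has stopped at the s-wave

The works [7, 8, 9] consider spherically symmetric perturbations. One symmetric mode is enough to show instability, but stability requires all of them.

Once a perturbation varies both along $\Sigma$ and along the brane, several polarizations of the metric are coupled to each other, to the scalars and to the forms. For black holes, stability has been proved by decoupling the equations and examining each potential. This was done by Ishibashi–Kodama [15] for Schwarzschild in all dimensions, and by Pope–Rohrer–Whiting [16] for four-dimensional dilaton black holes. We know of no such decoupling for (1.3).

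### 1.2 Towards the full mode stability of black branes

Giorgi [1] met a similar obstruction on Kerr–Newman. Her proposal was to keep the system coupled, in a form where the coupling operators are adjoint to each other, and to deduce stability from the energy of the whole system. Our argument for black branes also uses the energy of a coupled system. The symmetric form comes from the action, and the difficulty is the sign of the potential energy.

We assume the **Gibbons–Hartnoll bound** [18] for the Lichnerowicz Laplacian of $\Sigma$:
$$\Delta_L\ge 2m-\tfrac14m^2\quad\text{on transverse traceless (TT) tensors.} \tag{1.5}$$
It holds on round spheres and on all Sasaki–Einstein manifolds [19]. A growing mode is a regular, decaying solution of the linearized equations proportional to $e^{\sigma t+ik\cdot x}$ with $\operatorname{Re}\sigma>0$; see Definition 2.1.

**Theorem 1.1.** *Consider a black brane (1.3) for which (1.5) holds.*

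1. *A growing mode which is not pure gauge has $\sigma$ real and $k\ne0$. Up to gauge, it is constant along $\Sigma$ and has $\delta F^I=0$.*
2. *If $\mathfrak c\ge1$, every growing mode is pure gauge.*
3. *If $\mathfrak c<1$, there is $k_*\in(0,\infty)$ such that, up to scaling and gauge, there is exactly one growing mode for each $k$ with $0<|k|<k_*$, and none for any other $k$.*

**Theorem 1.2.** *Assume (1.5). As solutions of the full bosonic equations of eleven-dimensional or type IIB supergravity, the black M2, M5 and D3-branes have no growing modes other than pure gauge ones if and only if, respectively,*
$$\cosh2\alpha\ge\tfrac32,\qquad \cosh2\alpha\ge3,\qquad \cosh2\alpha\ge2 .$$

We make some remarks on these statements.

1. The main point is part 1, and the resulting absence of any symmetry assumption in part 2. For one charge, the s-wave threshold in part 3 is the one predicted in [7, 8]. We prove it so that the criterion is sharp.
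2. Theorem 1.2 includes D3 and M2-branes at the tip of any Calabi–Yau cone, such as the conifold.
3. If (1.5) fails, the tensor instability of [18] is present whatever the specific heat.
4. The results concern exponentially growing modes. We do not prove decay, and we do not treat extremal or smeared branes.

The proof has four ingredients.

**(a) The energy of the coupled system.** A growing mode has positive kinetic energy and therefore negative potential energy. This follows the canonical energy method of [12, 13].

**(b) Minimal slices across the brane.** We choose the gauge in which the slices $x^\mu=\text{const}$ are minimal. All dependence on $k$ then enters the potential energy as a square. This is a linear version of the dimension descent of Schoen–Yau and Gromov–Lawson [20].

**(c) Removal of the charges.** A completion of squares, modelled on the Harrison transformation [21], bounds the remaining energy below by that of a Schwarzschild metric. The latter is a sum of squares with one negative term, and the freedom in the lapse removes that term. Only the variation of the horizon area survives.

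**(d) A generalized Regge–Wheeler system.** In the symmetric sector, a reduction in the manner of Moncrief [22] and of [17] gives a symmetric wave system for gauge-invariant quantities. It produces the growing mode.

This paper is organized as follows. Section 2 defines the perturbations and their potential energy. Sections 3–6 carry out steps (a)–(d), and Section 7 proves the theorems. Computations are collected in Appendix A.

## 2. The black brane spacetimes and their linear perturbations

### 2.1 The background

On vectors $U=(U_0,\dots,U_p,\phi)$ define
$$\langle U,U\rangle=\frac mn\Big(\sum_\mu U_\mu^2+\frac1m\Big(\sum_\mu U_\mu\Big)^2+\frac12|\phi|^2\Big),\qquad \Xi_I=\sum_\mu U_\mu+\frac12a_I\cdot\phi=:\langle \mathbf w_I,U\rangle .$$
Relation (1.2) says that $\langle \mathbf w_I,\mathbf w_J\rangle=\frac{n\Delta_I}{2m}\delta_{IJ}$. The coordinate vector $\mathbf e_0$ has unit length, and $\langle \mathbf w_I,\mathbf e_0\rangle=1$. Bessel's inequality gives
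$$\sum_I|\mathbf w_I|^{-2}=\sum_I\frac{2m}{n\Delta_I}\le1 . \tag{2.1}$$
In particular $\mathfrak c<n$, and $\partial_r\mathcal A>0$ for $r\ge r_0$.

We use the following standard facts about $\Sigma$ [24].

- The nonzero eigenvalues of the Laplacian on functions are at least $n$, and there are no harmonic one-forms.
- A symmetric two-tensor is the sum of a multiple of $g_\Sigma$, a Lie derivative of $g_\Sigma$, and a TT tensor.
- $\Delta_L$, which is the Hodge Laplacian on forms, commutes with the linearized equations.

We say that a perturbation has **type $L$** if its components on $\Sigma$ are eigentensors of $\Delta_L$ with eigenvalue $L$.

**Definition 2.1.** A **growing mode** is a solution $(\delta g,\delta\phi,\delta F)$ of the linearized equations, of some type $L$ and proportional to $e^{\sigma t+ik\cdot x}$ with $\operatorname{Re}\sigma>0$, such that

- it is smooth at the future event horizon;
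- it decays with all derivatives faster than any power of $r$.

It is **pure gauge** if it equals $\mathcal L_\xi\mathbf g$, where $\mathbf g=(g,\phi,F)$ and $\xi$ is a vector field on the exterior with the same dependence on $t$ and $x$.

Fixing the type is no restriction, since each eigencomponent of a solution is a solution.

### 2.2 The potential energy

Let $\mathcal S=\{t=0\}$. The Hamiltonian constraint for time-symmetric data on $\mathcal S$ is the vanishing of
$$\mathcal H=\mathrm{Scal}(g_{\mathcal S})-\tfrac12|d\phi|^2-\tfrac12\sum_Ie^{a_I\cdot\phi}|F^I|^2 .$$
A **static perturbation** is a collection $X=(h,\psi,b,u)$, of type $L$ and proportional to $e^{ik\cdot x}$, where
$$h=\delta g_{\mathcal S},\qquad \psi=\delta\phi,\qquad db^I=\delta F^I,\qquad u=\delta\log N .$$
It is **spatial** if $u=0$. We write $u\mathbf e_0$ for a pure lapse perturbation, and $w\mathbf e_\mu$ for the perturbation $h=2wB^2(dx^\mu)^2$. We put $C=\delta\log\mathcal A$, which is half the trace of $h$ on the level sets of $\rho$.

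All integrals are taken per unit volume of $\Sigma\times\mathbb R^p$, and quadratic forms are extended to Hermitian ones. The **potential energy** $q_k(X)$ is the coefficient of $\epsilon^2$ in the variation of $-\int_{\mathcal S}N\mathcal H\,d\mathrm{vol}$. This functional is linear in $N$, so for compactly supported $u$,
$$q_k(u\mathbf e_0,X)=-\tfrac12\int Nu\,\overline{\delta\mathcal H(X)}\,d\mathrm{vol},\qquad q_k(u\mathbf e_0)=0. \tag{2.2}$$

To handle the horizon we use the Riemannian metric $\hat g=N^2dt^2+g_{\mathcal S}$, with $t$ of period $2\pi/\kappa$. It is a smooth solution of the Euclidean field equations on $\mathbb R^2\times\Sigma\times\mathbb R^p$, and $q_k$ is the second variation of its action. Written with first derivatives only, $q_k$ is continuous for the norm
$$\|X\|_k^2=\int\Big(|\hat\nabla\hat h|^2+|d\psi|^2+|db|^2+r^{-2}\big(|\hat h|^2+|\psi|^2\big)\Big)N\,d\mathrm{vol},\qquad \hat h=h+2uN^2dt^2 .$$
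We extend $q_k$ by continuity. Diffeomorphism invariance and density give
$$q_k(X+\mathcal L_\xi\mathbf g)=q_k(X)\quad\text{for static vector fields }\xi\in H^2(\hat g). \tag{2.3}$$

Call a function of $\rho$ **regular** if, for some $s>0$, it is a constant plus $O(\rho^s)$ as $\rho\to0$. Here and below, $O$-estimates hold together with all $\rho\partial_\rho$ derivatives at the horizon and all $r\partial_r$ derivatives at infinity. Components are taken in an orthonormal frame, and $h^\perp$ is the part of $h(\partial_\rho,\cdot)$ tangent to the level sets of $\rho$.

**Definition 2.2.** A static perturbation is **admissible** if

- its components, as well as $h^\perp/\rho$ and $\partial_\rho C/\rho$, are regular;
- $h_{\rho\rho}-2u$ and $b$ vanish at $\rho=0$;
- it is $O(r^{-m})$ if $k=0$, and $O(r^{-n})$ if $k\neq0$.

Let $\tau=-\frac12\log f$. Then $\tau\sim r^{-m}$ at infinity and $e^{-\tau}\sim\rho$ at the horizon. Fix cutoffs $\chi_j(\tau)$ equal to $1$ on $[1/j,j]$, supported in $[1/2j,2j]$, with $|\partial_\tau^i\chi_j|\lesssim\tau^{-i}$.

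Admissible perturbations have finite norm. They satisfy $\chi_jX\to X$, because $\int|d\chi_j|^2\rho\,d\rho=O(1/j)$ near the horizon.

## 3. The coupled system and its energy

**Lemma 3.1.** *A growing mode is gauge equivalent to one with zero shift, whose data at $t=0$ consist of a spatial perturbation $X$ and a lapse $u$. Both $X$ and $u\mathbf e_0$ are admissible, decay rapidly and vanish at $\rho=0$.*

*Proof.* See Appendix A.1. ∎

The **kinetic energy** of a spatial perturbation is
$$G(X)=\int\Big(\tfrac14|h|^2-\tfrac14|\operatorname{tr}h|^2+\tfrac12|\psi|^2+\tfrac12\sum_Ie^{a_I\cdot\phi}|b^I|^2\Big)\frac{d\mathrm{vol}}N .$$
It is finite for the data of Lemma 3.1. The background has no extrinsic curvature and no electric field. The ADM form of the action therefore gives the linearized equations
$$\sigma^2G(X,Y)+q_k(X+u\mathbf e_0,Y)=0,\qquad \delta\mathcal H(X)=0,\qquad G\big(X,(\mathcal L_\xi g_{\mathcal S},\,\xi\phi,\,i_\xi F)\big)=0, \tag{3.1}$$
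for all compactly supported spatial perturbations $Y$ and vector fields $\xi$ on $\mathcal S$.

**Proposition 3.2.** *If the mode is not pure gauge, then $\sigma$ is real, $G(X)>0$, and*
$$q_k(X)=-\sigma^2G(X)<0 .$$

*Proof.* Take $Y=\chi_jX$ in (3.1) and let $j\to\infty$. By (2.2) and the constraint, $q_k(u\mathbf e_0,X)=0$. Hence $\sigma^2G(X)+q_k(X)=0$. It remains to show that $G(X)>0$, since then $\sigma^2$ is real and $\operatorname{Re}\sigma>0$ forces $\sigma>0$.

For a function $\zeta$, the vector field $e^{\sigma t}(\sigma\zeta\partial_t+N^2\nabla\zeta)$ generates a solution with zero shift. Its lapse is $\sigma^2\zeta+N\nabla\zeta\cdot\nabla N$, and its spatial part is
$$Z_\zeta=(\mathcal L_\xi g_{\mathcal S},\,\xi\phi,\,i_\xi F),\qquad \xi=N^2\nabla\zeta .$$
Both $X$ and $Z_\zeta$ satisfy the last equation of (3.1). So $G(X+Z_\zeta)=G(X)$ when $\zeta$ is compactly supported.

We claim that the traces $2\operatorname{div}(N^2\nabla\zeta)$ of these $Z_\zeta$ are dense among functions of the given type and wavenumber in $L^2(d\mathrm{vol}/N)$. If $N\eta$ is orthogonal to them, then
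$$\partial_\rho(N^2\mathcal A\,\partial_\rho\eta)=N^2\mathcal A\Big(\frac L{R^2}+\frac{|k|^2}{B^2}\Big)\eta,\qquad \int|\eta|^2N\mathcal A\,d\rho<\infty .$$
The exponents at $\rho=0$ are $0$ and $-1$, and integrability excludes the second. Then $|\eta|$ is nondecreasing, so integrability at infinity forces $\eta=0$.

Choose $\zeta_j$ so that the trace of $X+Z_{\zeta_j}$ tends to zero. The trace is the only negative term in $G$, so $G(X)\ge0$.

Suppose now that $G(X)=0$. Then $X+Z_{\zeta_j}\to0$ in $L^2_{loc}$. The $\zeta_j$ solve a second order ODE with convergent right-hand sides, so they converge in $H^2_{loc}$ modulo a finite-dimensional space. Hence $X=-Z_\zeta$ for a smooth $\zeta$, and up to gauge the mode is a pure lapse $u$.

The gauge solutions above satisfy (3.1) for every $\sigma$. The coefficient of $\sigma^2$ gives $G(Z_\zeta,Y)=-q_k(\zeta\mathbf e_0,Y)$ for every $\zeta$. Since $q_k(u\mathbf e_0,Y)=0$ for all $Y$, we get $Z_u=0$, so $N^2\nabla u$ is a Killing field of $g_{\mathcal S}$. It is tangent to the level sets of $r$, because $\mathrm{Scal}(g_{\mathcal S})$ is a non-constant analytic function of $r$. The mode is then the gauge solution with $\zeta=u/\sigma^2$. ∎

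## 4. The reduction along the brane

Let $z=x^\mu$ for some $\mu$, and let $k'$ be $k$ with its component $k_z$ set to zero. Let $\bar g$ and $\bar h$ be the restrictions of $g_{\mathcal S}$ and $h$ to $\{z=\text{const}\}$, and let $\beta$ be the restriction of $h(\partial_z,\cdot)$. The linearized second fundamental form of these slices is
$$K=\frac1{2B}\big(ik_z\bar h-\mathcal L_\beta\bar g\big).$$
Let $\bar X$ be obtained from $X$ by deleting $\beta$ and the components of $b$ containing $dz$. We regard $\bar X$ as a perturbation of wavenumber $k'$.

**Proposition 4.1.** *Let $X$ be admissible with $\delta\mathcal H(X)=0$, and suppose that $\operatorname{tr}K$ decays rapidly. There is a function $\zeta$, linear in $X$, such that $X'=\bar X+ik_z\zeta\,\mathbf e_\mu$ is admissible, $\delta\mathcal H(X')=0$, and*
$$q_k(X)=q_{k'}(X')+\int\Big(|K|^2+\frac{|ik_z\psi-\beta\phi|^2}{2B^2}+\sum_I\frac{e^{a_I\cdot\phi}}{2B^2}\,|i_{\partial_z}db^I-i_\beta F^I|^2\Big)N\,d\mathrm{vol}. \tag{4.1}$$
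*On the right, $\beta$ is replaced by $\beta+B^2\nabla\zeta$, and the resulting $K$ is traceless.*

*Proof.* Write the Euclidean action in ADM form with $z$ as evolution parameter. The terms containing $z$-derivatives or the shift are quadratic in quantities that vanish on the background. Here we use that $F^I$ has no $dz$ leg.

It follows that $q_k(X)-q_{k'}(\bar X)$ is the integral in (4.1), with $|K|^2$ replaced by
$$|K|^2+|K_0|^2-|K_0+\operatorname{tr}K|^2 ,$$
where $K_0=(ik_zu-\beta\log N)/B$ is the component in the Euclidean time direction. This expression equals $|K|^2$ when $\operatorname{tr}K=0$. In the same way, the Gauss equation on $\mathcal S$ gives
$$\delta\mathcal H(X)=\delta\mathcal H(\bar X)-2ik_zB^{-1}\operatorname{tr}K. \tag{4.2}$$

The vector field $\zeta\partial_z$ adds $B^2\nabla\zeta$ to $\beta$, adds $ik_z\zeta\mathbf e_\mu$ to $\bar X$, and changes nothing else. It makes $K$ traceless if
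$$\partial_\rho(\mathcal AB\,\partial_\rho\zeta)-\mathcal AB\Big(\frac L{R^2}+\frac{|k'|^2}{B^2}\Big)\zeta=\mathcal A\operatorname{tr}K .$$
The homogeneous equation has a positive nondecreasing solution which is even in $\rho$. It also has an independent solution which is $O(r^{-m})$, and which decays exponentially if $k'\neq0$.

The source is regular and rapidly decaying. Variation of constants gives a solution with $\partial_\rho\zeta/\rho$ regular and $\zeta=O(r^{-m})$, which decays rapidly if $k'\ne0$.

Apply (2.3) to $\zeta\partial_z$ cut off at large $r$, and remove the cutoff. The term $ik_z\zeta\mathbf e_\mu$ converges in $\|\cdot\|_{k'}$, and the quantities in the integral converge in $L^2$. This proves (4.1), and (4.2) gives the constraint. ∎

Call a perturbation **diagonal** if $k=0$, $b$ has no $dx^\mu$ legs, and the only components of $h$ involving $x$ are the $h_{\mu\mu}$.

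Rotate so that $k=(|k|,0,\dots,0)$, and apply Proposition 4.1 to $x^p,\dots,x^1$ in turn. In all steps but the last, $k_z=0$, so rapid decay is preserved. We obtain the following.

**Corollary 4.2.** *Let $X$ be admissible and rapidly decaying, with $\delta\mathcal H(X)=0$. There is an admissible diagonal $X^\flat$, linear in $X$, with*
$$\delta\mathcal H(X^\flat)=0,\qquad q_k(X)\ge q_0(X^\flat).$$
*It differs from the diagonal part of $X$ by a term $w\mathbf e_1$, and $w=0$ if $k=0$.*

## 5. The positivity of the reduced energy

Let $\mathfrak a(Y)$ be the mean over $\Sigma$ of $\mathcal A_0C$ at $\rho=0$. This is the variation of the horizon area, and it vanishes if $L\neq0$.

**Proposition 5.1.** *If $Y$ is admissible and diagonal, with $\delta\mathcal H(Y)=0$, then*
$$q_0(Y)\ge\frac{d\kappa}{d\mathcal A_0}\,|\mathfrak a(Y)|^2,$$
*where the derivative is taken at fixed charges. Equality holds for a perturbation $Y_*$ which is constant along $\Sigma$, has $b=0$, and has $\mathfrak a(Y_*)\ne0$.*

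We prove this in the next four subsections. Scale so that $r_0^m=2$. Let primes denote $\partial_\tau$, and put
$$c=\coth\tau,\qquad v=\sinh^{-2}\tau=c^2-1=-c' .$$

### 5.1 The removal of the charges

Write a static diagonal Riemannian metric as $\sum_{\mu=0}^pe^{2U_\mu}(dx^\mu)^2+e^{-\frac2m\sum U_\mu}\gamma$, where $x^0=t$ and $\gamma$ is a metric on $(0,\infty)_\tau\times\Sigma$. Up to a divergence, the action is
$$\mathcal F=\int\Big(-\mathrm{Scal}(\gamma)+\frac nm|dU|^2+\frac12\sum_Ie^{2\Xi_I}|F^I|^2\Big)d\mathrm{vol}_\gamma .$$
Define $\tau_I$ by $e^{-\tau_I}=\tanh\alpha_I$, and put $c_I=\coth(\tau+\tau_I)$. On the background,
$$\gamma=m^{-2}v^{n/m}d\tau^2+v^{1/m}g_\Sigma,\qquad U=-\tau\mathbf e_0-\sum_I\frac{\mathbf w_I}{|\mathbf w_I|^2}\log H_I,$$
$$\Xi_I=-\tau-\log H_I,\qquad \Xi_I'=-c_I,\qquad Q_I^2e^{2\Xi_I}=\frac{4m^2}{\Delta_I}(c_I^2-1).$$

Let $t_I(\Xi_I)$ be the inverse of the background function $\tau\mapsto\Xi_I$. Let $P_I(\Xi_I)$ be a function such that $*dP_I=e^{2\Xi_I}F^I$ on the background. For all nearby fields,
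$$\tfrac12e^{2\Xi_I}|F^I|^2=\tfrac12\big|e^{\Xi_I}F^I-e^{-\Xi_I}{*dP_I}\big|^2+\langle F^I,*dP_I\rangle-\tfrac12e^{-2\Xi_I}|dP_I|^2 .$$
The first term is a square which vanishes on the background. The second is a divergence, since $F^I$ is closed.

With $c_I$ evaluated at $t_I$, the third term equals $-\frac nm|\mathbf w_I|^{-2}(c_I^2-1)|dt_I|^2$, while $|d\Xi_I|^2=c_I^2|dt_I|^2$. The $\mathbf w_I$ are orthogonal. So, up to these squares and divergences, $\mathcal F$ equals
$$\mathcal F_0=\int\Big(-\mathrm{Scal}(\gamma)+\frac nm|d\Theta|^2\Big)d\mathrm{vol}_\gamma,\qquad \Theta=U-\sum_I\frac{\mathbf w_I}{|\mathbf w_I|^2}\big(\Xi_I+t_I(\Xi_I)\big).$$

On the background $\Theta=-\tau\mathbf e_0$. This is the Schwarzschild solution, a critical point of $\mathcal F_0$. Hence, for compactly supported $Y$, the energy $q_0(Y)$ is at least the second variation of $\mathcal F_0$ in the direction $(\delta\gamma,\delta\Theta)$. We put
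$$J_0:=-\langle\mathbf e_0,\delta\Theta\rangle=-\langle\mathbf e_0,\delta U\rangle+\sum_I\Big(1-\frac1{c_I}\Big)\frac{\delta\Xi_I}{|\mathbf w_I|^2}. \tag{5.1}$$

### 5.2 The gauge-invariant quantities and the sum of squares

Consider the part of $\delta\gamma$ built from a scalar eigenfunction on $\Sigma$. It has four components:

- $\nu=\frac12\delta\log\gamma_{\tau\tau}$;
- $\eta$, where $\frac nm\eta$ is the logarithmic variation of the volume form of $\{\tau=\text{const}\}$;
- the shift $\beta$ of the $\tau$-foliation, which we record as $\varpi_0=\frac mn\operatorname{div}_\Sigma\beta$;
- the traceless part $2(\nabla^2H_T)^\circ$ of the variation of $g_\Sigma$, which we record as $\varepsilon=\frac{mL}nH_T$. It is absent if $L=0$ or $L=n$.

With $\hat\eta=\eta+\varepsilon$, define
$$J=J_0+\frac{\hat\eta}c,\qquad \lambda=\nu-\frac nm\hat\eta+\Big(\frac{\hat\eta}c\Big)',\qquad \varpi=\varpi_0+\varepsilon'-\frac{Lv}{nm}\frac{\hat\eta}c, \tag{5.2}$$
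$$S=cJ'-\varpi-\frac nmvJ,\qquad \Gamma=v\lambda+J'-c\varpi .$$
If $L$ is not an eigenvalue on functions, all these quantities are zero.

**Lemma 5.2.** *For every admissible diagonal $Y$, the functions $S$ and $\Gamma$ belong to $L^2(d\tau/v)$, and*
$$q_0(Y)\ge n\int_0^\infty\Big[\Big(1-\frac nL\Big)|\varpi|^2+\frac{L-n}{m^2}v|J|^2+\frac{|S|^2-|\Gamma|^2}v\Big]d\tau . \tag{5.3}$$
*When $L=0$ we have $\varpi=0$, and the first term is omitted.*

*Proof.* For compactly supported $Y$ this follows from Section 5.1 and Appendix A.2. We apply it to $\chi_jY$ and pass to the limit.

As $\tau\to0$, we have $J,\lambda=O(\tau)$ and $\varpi=O(1)$, uniformly in $j$. The integrand is therefore bounded there.

As $\tau\to\infty$, we have $v\sim\rho^2$ and $c-1,\ c_I-1=O(v)$. The definition of $\gamma$ and (5.1) give
$$J_0+\eta=\tfrac mnC+O(v),\qquad \nu+\tfrac nmJ_0=\tfrac12h_{\rho\rho}-u+O(v).$$
Admissibility gives $C'=O(v)$ and $\varpi_0=O(v)$. Thus
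$$J'-\varpi=\tfrac mnC'+O(v)=O(v),\qquad \lambda+\tfrac nmJ=\tfrac12h_{\rho\rho}-u+\hat\eta'+O(v).$$
In particular $S,\Gamma=O(v)$, which proves the first claim. Next,
$$S+\Gamma=(c+1)(J'-\varpi)+v\big(\lambda-\tfrac nmJ\big),\qquad \frac{S-\Gamma}v=\frac{J'+\varpi}{c+1}-\big(\lambda+\tfrac nmJ\big).$$
For $\chi_jY$ on $j\le\tau\le2j$, both expressions are $O(1/j)$, because $h_{\rho\rho}-2u$ vanishes at the horizon. So is $\varpi$. This interval therefore contributes $O(1/j)$ to the integral. ∎

### 5.3 The choice of the lapse

Suppose that $\delta\mathcal H(Y)=0$ and $\mathfrak a(Y)=0$. If $L\ge n$, all terms in (5.3) other than $\Gamma$ are non-negative. If $L=0$, then
$$\frac{|S|^2}v-\frac n{m^2}v|J|^2=\frac{c^2}v|J'|^2-\frac nm\big(c|J|^2\big)' .$$
Here $c|J|^2$ vanishes at $\tau=0$. It also vanishes at $\tau=\infty$, since there $J=\frac mnC=0$. In both cases,
$$q_0(Y)\ge-n\int|\Gamma|^2\,\frac{d\tau}v . \tag{5.4}$$

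By (2.2), adding a compactly supported lapse $u\mathbf e_0$ does not change the left side. It adds
$$\eta=u,\qquad \nu=\frac um,\qquad J_0=-\theta u,\qquad\text{where }\ \theta=1-\sum_I\Big(1-\frac1{c_I}\Big)|\mathbf w_I|^{-2}.$$
By (5.2), it changes $\Gamma$ by
$$\Gamma[u]=\big((c-\theta)u\big)'+\Big(1+\frac L{nm}\Big)vu .$$
Since $1<c_I<c$, inequality (2.1) gives $0\le1-\theta\le c-1$. Hence
$$0<c-\theta\le2(c-1)\le v . \tag{5.5}$$

We claim that the functions $\Gamma[u]$ are dense in $L^2(d\tau/v)$. If $vg$ is orthogonal to all of them, then
$$(c-\theta)g'=\Big(1+\frac L{nm}\Big)vg,\qquad \int v|g|^2d\tau<\infty .$$
If $g\neq0$, then (5.5) shows that $|g|\gtrsim e^\tau$ for large $\tau$. This contradicts integrability, as $v\sim4e^{-2\tau}$.

We can therefore make the right side of (5.4) arbitrarily close to zero. Thus $q_0(Y)\ge0$ whenever $\mathfrak a(Y)=0$.

### 5.4 The variation of the area

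The following test perturbation is the one used by Reall [7]. Differentiate (1.3) with respect to $r_0$ at fixed charges, after a compactly supported change of $r$ which keeps the horizon in place. The result $X_*$ is a static solution of the linearized equations, smooth in $r$ and $O(r^{-m})$.

At the horizon, $X_*$ has $u-\frac12h_{\rho\rho}=\delta\kappa/\kappa$. Let $u_*$ equal $-\delta\kappa/\kappa$ near the horizon and vanish for large $r$. Then $Y_*=X_*+u_*\mathbf e_0$ is admissible and satisfies the constraint.

Let $Y$ be admissible and diagonal, with $L=0$ and $\delta\mathcal H(Y)=0$. Since $X_*$ is a solution,
$$q_0(Y_*,\chi_jY)=q_0(u_*\mathbf e_0,\chi_jY).$$
Near the horizon, $\delta\mathcal H(Y)=-2\partial_\rho^2C+O(\rho)\,\partial_\rho Y+O(1)\,Y$. So only the term $-2C\partial_\rho^2\chi_j$ of $\delta\mathcal H(\chi_jY)$ contributes to the limit of (2.2). Using $N\sim\kappa\rho$ and $\int\rho\,\partial_\rho^2\chi_j\,d\rho=-1$ over the inner cutoff region, we obtain
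$$q_0(Y_*,Y)=\delta\kappa\;\overline{\mathfrak a(Y)} .$$

Write $Y=Y_1+tY_*$ with $\mathfrak a(Y_1)=0$. Then
$$q_0(Y)=q_0(Y_1)+\frac{d\kappa}{d\mathcal A_0}|\mathfrak a(Y)|^2,$$
and $q_0(Y_1)\ge0$ by Section 5.3. This proves Proposition 5.1. ∎

## 6. The system of generalized Regge–Wheeler equations

Call a perturbation **symmetric** if

- it is constant along $\Sigma$, pure trace on $\Sigma$, and has $b=0$;
- it depends on $x$ only through $x^1$;
- it is even under $x^\mu\mapsto-x^\mu$ for each $\mu\ge2$.

In this section $x=x^1$ and $k>0$.

### 6.1 The gauge-invariant quantity $\mathcal Z$

Write
$$g=e^{-2\Omega}g_3+R^2g_\Sigma+\sum_{\mu\ge2}B_\mu^2(dx^\mu)^2,\qquad e^\Omega=R^n\prod_{\mu\ge2}B_\mu .$$
The field equations reduce to those of $\mathrm{Scal}(g_3)-|d\Phi|^2-2V(\Phi)$ for $\Phi=(\log R,\log B_\mu,\phi)$, where
$$|d\Phi|^2=n|d\log R|^2+\sum_{\mu\geq 2}|d\log B_\mu|^2+|d\Omega|^2+\tfrac12|d\phi|^2,$$
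$$2V=e^{-2\Omega}\Big(\tfrac12R^{-2n}\sum_IQ_I^2e^{a_I\cdot\phi}-nmR^{-2}\Big).$$
The background is $g_3=-\mathsf N^2dt^2+dl^2+\mathsf S^2dx^2$, with $\mathsf S=\mathcal A$ and $\mathsf N=\sqrt f\mathcal A$. Primes now denote $\partial_l$. Put
$$\mathsf s=\frac{\mathsf S'}{\mathsf S},\qquad \mathsf n=\frac{\mathsf N'}{\mathsf N},\qquad \mathsf d=\mathsf n-\mathsf s,\qquad \mathsf k=\frac{k^2}{\mathsf S^2},\qquad \mathsf D=\mathsf k+\mathsf s\mathsf d .$$
Both $\mathsf s$ and $\mathsf d$ are positive. So $\mathsf D$ is positive and smooth up to the horizon.

Write the spatial part of $g_3$ as $e^{2A}dl^2+\mathsf S^2e^{2C}(dx+\beta\,dl)^2$. A spatial perturbation is then a tuple $(A,C,E,\Psi)$, with $E=\partial_x\beta$ and $\Psi=\delta\Phi$. Define
$$I=C'-E-\mathsf sA+\Phi'\cdot\Psi,\qquad \mathcal Z=\Psi-\Phi'I/\mathsf D .$$
For a vector-valued function $\mathcal Z$, put $\omega=\Phi'\cdot\mathcal Z/\mathsf D$ and
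$$T\mathcal Z=(\mathsf d\omega,\,0,\,\mathsf k\omega,\,\mathcal Z).$$
For a scalar function $A$, put $Y_A=(A,0,-\mathsf sA,0)$.

**Lemma 6.1.** *The following hold.*

1. *The quantity $\mathcal Z$ is gauge invariant. Every symmetric spatial perturbation has the form $T\mathcal Z+\mathcal L_\xi\mathbf g+Y_A$, with $\xi^l=I/\mathsf D$ and $\partial_x\xi^x=C-\mathsf s\xi^l$. It satisfies the constraint if and only if the term $Y_A$ vanishes.*
2. *For compactly supported $\mathcal Z$,*
$$q_k(T\mathcal Z)=\mathfrak q_k(\mathcal Z):=\int\mathsf N\mathsf S\big(|\mathcal Z'|^2+\mathcal Z\cdot W\overline{\mathcal Z}\big)\,dl .$$
*Here $W$ is the real symmetric matrix defined by*
$$\mathcal Z\cdot W\mathcal Z=\mathsf k|\mathcal Z|^2+\nabla^2V(\mathcal Z,\mathcal Z)+4\mathsf d\,\omega\,\nabla V\cdot\mathcal Z+\big(2\mathsf k^2+2\mathsf d\mathsf k(\mathsf s-2\mathsf n)+4V\mathsf d^2\big)\omega^2 .$$
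3. *The perturbation $X_{\mathcal Z}=T\mathcal Z-\mathcal L_{\omega\partial_l}\mathbf g$ satisfies, for compactly supported $Y$,*
$$G(X_{\mathcal Z},Y)=\int\frac{\mathsf S}{\mathsf N}\,\mathcal Z\cdot\overline{\mathcal Z(Y)}\,dl .$$

*Proof.* See Appendix A.3. ∎

We call the resulting equation a system of **generalized Regge–Wheeler equations**:
$$\square_{g_3}\mathcal Z-(W-\mathsf k)\mathcal Z=0 . \tag{6.1}$$

Near the horizon, $\mathsf d,\mathsf n\sim1/l$ and $\Phi'=O(l)$, so $W$ is an analytic function of $l^2$. At infinity, $\mathsf N^2W\to k^2$. The bound $|\omega|\le|\Phi'||\mathcal Z|/\mathsf k$ shows that
$$\mathsf S^2W\ge k^2-\text{const}\qquad\text{for }k\ge1. \tag{6.2}$$

### 6.2 The construction of the growing mode

**Proposition 6.2.** *Suppose that an admissible symmetric $X$ satisfies $\delta\mathcal H(X)=0$ and $q_k(X)<0$. Then $\mathfrak q_k$ takes a negative value, and there is a symmetric growing mode of wavenumber $k$ which is not pure gauge.*

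*Proof.* For the vector field $\xi$ of Lemma 6.1, admissibility shows that $\xi^l/\rho$ and $\partial_\rho\xi^x/\rho$ are regular, and that $|\xi|=O(r^{-n})$. So $\xi\in H^2(\hat g)$.

The perturbation $X-\mathcal L_\xi\mathbf g$ is $T\mathcal Z$ plus a lapse. Multiplication by $\chi_j$ commutes with $T$, and so preserves the constraint. By (2.2) and (2.3),
$$\mathfrak q_k(\chi_j\mathcal Z)\to q_k(X)<0 .$$

Let $dr_*=dl/\mathsf N$. For $\sqrt{\mathsf S}\,\mathcal Z$, equation (6.1) is a Schrödinger system on the $r_*$-line. Its potential is bounded and symmetric, and tends to $0$ at $-\infty$ and to $k^2$ at $+\infty$. The essential spectrum is $[0,\infty)$, so there is a negative eigenvalue $-\sigma^2$ with $\sigma>0$.

From now on let $\mathcal Z$ be the eigenfunction. It decays exponentially at infinity. By the Frobenius method, it is $e^{\sigma r_*}$ times an analytic function of $l^2$ near the horizon.

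We check (3.1) for $X_{\mathcal Z}$. The two constraints follow from parts 1 and 3 of Lemma 6.1. For the first equation, decompose the test perturbation as in part 1:

- on $\mathcal L_\xi\mathbf g$, the equation holds by gauge invariance;
- on the range of $T$, it is (6.1);
- on $Y_A$, it determines the lapse.

We thus obtain a solution. Adding the gauge solution generated by $e^{\sigma t}\omega\partial_l$ brings it to the form $\delta\Phi=\mathcal Z$ and
$$\delta g_3=-2\mathsf N^2u\,dt^2+2\sigma\omega\,dt\,dl+2\mathsf d\omega\,dl^2-2ik\omega\,dl\,dx,$$
both multiplied by $e^{\sigma t+ikx}$. By Appendix A.3, the lapse is
$$u=-\omega'+\mathsf D^{-1}\Big(2\nabla V\cdot\mathcal Z+\big(4V\mathsf d+2\mathsf n\mathsf s\mathsf d-2\mathsf n\mathsf k\big)\omega\Big). \tag{6.3}$$
The solution decays exponentially at infinity. It is not pure gauge, since $\mathcal Z\neq0$.

It remains to check smoothness at the horizon. Up to terms $O(l^2)$, the background equations (A.2) give
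$$\nabla V=2\Phi'/l,\qquad \mathsf n\mathsf s=-V,\qquad \mathsf D=\mathsf k-V .$$
Hence, up to terms $e^{\sigma r_*}O(l^2)$,
$$u=-\omega'+\frac{2\omega}l=-\frac{\sigma\omega}{\mathsf N}+\frac\omega l,\qquad \mathsf d\omega=\frac\omega l .$$
Pass to the ingoing coordinate $t_*=t+r_*$. The coefficient of $dl^2$ becomes $2(\mathsf d\omega-u-\sigma\omega/\mathsf N)$, which is $e^{\sigma r_*}l^2$ times an even function of $l$. The coefficients of $dt_*dl$ and $dl\,dx$ are $e^{\sigma r_*}$ times odd functions. The solution is therefore smooth in $(t_*,l^2,x)$. ∎

## 7. Proof of the main theorems

### 7.1 Proof of Theorem 1.1

Let $X$ be the data of a growing mode which is not pure gauge. By Proposition 3.2, Corollary 4.2 and Proposition 5.1, $\sigma$ is real and
$$0>q_k(X)\ge\frac{d\kappa}{d\mathcal A_0}\,|\mathfrak a(X^\flat)|^2 . \tag{7.1}$$
By (1.4), this is impossible if $\mathfrak c\ge1$. This proves part 2.

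**Part 1.** By (7.1), $\mathfrak a(X^\flat)\ne0$. Hence $L=0$. Also $k\neq0$, since $X$ vanishes at the horizon.

For $L=0$, the TT part of the metric decouples. So does $\delta F$, because it interacts with the other fields only through components with $n-1$ or $n$ legs on $\Sigma$. The former vanish as there are no harmonic $(n-1)$-forms, and the latter vanish as $\delta F$ is exact.

Splitting also by parity in $x^2,\dots,x^p$, we write the mode as the sum of a symmetric mode and of modes with $\mathfrak a(X^\flat)=0$. The latter are pure gauge by (7.1).

**Uniqueness in part 3.** Suppose that two modes with the same $k$ are independent modulo gauge. If their frequencies differ, (3.1) shows that they are orthogonal for both $G$ and $q_k$. Whether or not the frequencies differ, Proposition 3.2 then shows that $q_k$ is negative definite on the span of their data. But this span contains a nonzero $X$ with $\mathfrak a(X^\flat)=0$, for which $q_k(X)\ge0$. This is a contradiction.

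**The unstable band.** Let $Y$ be symmetric, diagonal, admissible and rapidly decaying. For $k>0$, equation (4.2) determines a unique radial $\beta$, vanishing at $\rho=0$, such that
$$X_k(Y)=(Y,\beta)e^{ikx^1}$$
satisfies the constraint. We have $\beta=O(r^{-n})$, and $X_k(Y)$ is admissible. Proposition 4.1 gives
$$q_k(X_k(Y))=q_0(Y+w\mathbf e_1)+k^2M(Y),\qquad M(Y)\ge0 . \tag{7.2}$$
Here $w$ is the decaying solution, with $\partial_\rho w(0)=0$, of
$$\partial_\rho(\mathcal AB\,\partial_\rho w)=\tfrac12\mathcal AB\,\delta\mathcal H(Y).$$
Neither $w$ nor $M(Y)$ depends on $k$. Indeed, the radial shift which makes $K$ traceless is $ik$ times a fixed vector field.

The data of every symmetric growing mode have the form $X_k(Y)$. By part 1 and Propositions 3.2 and 6.2, a growing mode which is not pure gauge exists at wavenumber $k$ if and only if (7.2) is negative for some $Y$. These $k$ therefore form an interval $(0,k_*)$, possibly empty. It is bounded by (6.2) and Proposition 6.2.

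Finally, let $\mathfrak c<1$, so that $q_0(Y_*)<0$. Let $Y$ be $Y_*$ cut off in the region $r_1\le r\le2r_1$. Then $\delta\mathcal H(Y)=O(r_1^{-m-2})$ is supported in that region. Hence $w$ is constant for $r\le r_1$, and $w=O(\max(r,r_1)^{-m})$.

It follows that $Y+w\mathbf e_1\to Y_*$ in $\|\cdot\|_0$ as $r_1\to\infty$. For large $r_1$ and then small $k$, expression (7.2) is negative. Thus $k_*>0$. ∎

### 7.2 Proof of Theorem 1.2

The M2, M5 and D3-branes are the cases $(n,p)=(7,2)$, $(4,5)$ and $(5,3)$ of (1.3), with one form, no scalars, and $\Delta=4$. The condition $\mathfrak c\ge1$ reads $\cosh2\alpha\ge m/(m-2)$.

We show that the linearized supergravity equations split into those of (1.1) and an extra sector with no growing modes. The result then follows from Theorem 1.1.

Grade forms by their number $j$ of legs on $\Sigma$, and apply the Hodge decomposition on $\Sigma$. Let $\Pi_j$ be the projection onto the coclosed part of degree $j$ plus the exact part of degree $j+1$. It commutes with $d$ and with the codifferential of the warped product (1.3).

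**Eleven dimensions.** The four-form satisfies $d\mathcal G=0$ and $d{*\mathcal G}=-\frac12\mathcal G\wedge\mathcal G$. For M5 we have $\mathcal G=F$, and we put $\mathcal E=\Pi_0\delta\mathcal G$. For M2 we have $*\mathcal G=F$, and we put $\mathcal E=\Pi_3\delta\mathcal G$.

Since $\sigma\ne0$, the form $\delta\mathcal G$ is exact. In both cases $\mathcal G\wedge\delta\mathcal G=\mathcal G\wedge\mathcal E$, and the Hodge dual of this form lies in the range of the same projection.

The form $\delta\mathcal G$ interacts with the metric only through components sharing at least three legs with $\mathcal G$, and $\mathcal E$ has none. So $(\delta g,\delta\mathcal G-\mathcal E)$ solves the linearization of (1.1), after dualization in the M2 case. The remainder satisfies
$$d\mathcal E=0,\qquad d{*\mathcal E}=-\mathcal G\wedge\mathcal E .$$

**Type IIB.** The self-dual five-form is $\mathcal G=F+*F$, and the Einstein equation is $\mathrm{Ric}_{\mu\nu}=\frac14\langle i_\mu\mathcal G,i_\nu\mathcal G\rangle$ up to terms quadratic in the other fields. Split $\delta\mathcal G=\mathcal E_++\mathcal E_0+\mathcal E_-$, where

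- $\mathcal E_+$ consists of the parts with $j\ge4$ and the coexact part with $j=3$;
- $\mathcal E_0$ consists of the closed part with $j=3$ and the coclosed part with $j=2$;
- $\mathcal E_-$ is the rest.

Each of the three is closed. Put $\delta F=\mathcal E_+$. Linearized self-duality says that $\mathcal E_-=\delta(*F)$ and $\mathcal E_0=*\mathcal E_0$.

By counting legs, neither $\mathcal E_0$ nor the cross terms between $F$ and $*F$ enter the linearized Einstein equation. That equation is therefore the linearization of
$$\mathrm{Ric}_{\mu\nu}=\tfrac12\langle i_\mu F,i_\nu F\rangle-\tfrac14g_{\mu\nu}|F|^2 .$$
So $(\delta g,\delta F)$ solves the linearization of (1.1). The extra sector consists of the free field $\mathcal E_0$, two scalars solving the wave equation, and two closed three-forms with
$$d{*\mathcal E_1}=\pm\mathcal G\wedge\mathcal E_2,\qquad d{*\mathcal E_2}=\mp\mathcal G\wedge\mathcal E_1 .$$

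**The extra sectors.** The free fields have the usual positive conserved energy. For the others, take real parts.

The forms $\mathcal G\wedge\mathcal E\wedge\mathcal E$ and $\mathcal G\wedge\mathcal E_1\wedge\mathcal E_2$ have degree $D+1$, and so vanish. Contracting them with $\partial_t$ shows that the exterior derivative of the usual energy current is, respectively,
$$\pm\tfrac12\,i_{\partial_t}\mathcal G\wedge\mathcal E\wedge\mathcal E,\qquad \pm\, i_{\partial_t}\mathcal G\wedge\mathcal E_1\wedge\mathcal E_2 .$$
For M5, $i_{\partial_t}\mathcal G=0$. For M2 and D3,
$$i_{\partial_t}\mathcal G=\pm d\big(\Upsilon\,dx^1\wedge\dots\wedge dx^p\big),\qquad \Upsilon=\frac fH\tanh\alpha=\sqrt f\,\tanh\alpha\cdot NB^p .$$
We obtain a conserved current by adding $\pm\frac12\Upsilon\,d^px\wedge\mathcal E\wedge\mathcal E$, respectively $\pm\Upsilon\,d^px\wedge\mathcal E_1\wedge\mathcal E_2$. Since $\Upsilon\le\tanh\alpha\cdot NB^p$, the new energy density is at least $1-\tanh\alpha$ times the usual one.

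For a growing mode, the field strengths are $O(\rho^{s-1})$ in the static frame, for some $s>0$. The energy on $\{t=\text{const}\}$ is then finite, and the flux through $\{\rho=\epsilon\}$ tends to zero with $\epsilon$. The energy is thus constant in $t$, and it tends to zero as $t\to-\infty$. Hence the extra fields vanish. ∎

## Appendix A. Explicit computations

### A.1 Proof of Lemma 3.1

We use the horizon gauge of [12]. Write
$$g=-N^2dt_*^2+2\,dt_*\,dy+R^2g_\Sigma+B^2|dx|^2,\qquad dy=N\,d\rho .$$
At the horizon, let $h_{tt}=\delta g(\partial_t,\partial_t)$, and let $h_t$ be the restriction of $\delta g(\partial_t,\cdot)$ to the cross-sections. Put $\vartheta=\partial_y\log\mathcal A>0$.

A smooth vector field $\xi^y\partial_y+\xi^\parallel$ proportional to $e^{\sigma t_*}$ changes $h_{tt}$, $h_t$ and $C$ at the horizon by
$$2(\sigma-\kappa)\xi^y,\qquad \sigma\xi^\parallel+\nabla\xi^y,\qquad \vartheta\xi^y+\operatorname{div}\xi^\parallel .$$
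The operator $\sigma\vartheta-\Delta$ on the cross-section is invertible, since $\operatorname{Re}\sigma>0$. We can therefore arrange that $h_t=0$ and $C=0$ there.

The $tt$ component of the linearized Einstein equation at the horizon is (compare [23])
$$-(\sigma-\kappa)(\sigma C-\operatorname{div}h_t)+\tfrac12(\sigma\vartheta-\Delta)h_{tt}=0 . \tag{A.1}$$
To see this, note that when $h_{tt}=h_t=0$ the left side is the linearized Raychaudhuri expression. The left side is gauge invariant, and for $\sigma\ne\kappa$ that gauge can always be reached. Finally, the identity is polynomial in $\sigma$, so it also holds for $\sigma=\kappa$.

Equation (A.1) now gives $h_{tt}=0$ at the horizon.

At $t=0$, the factor $e^{\sigma t_*}$ is $\rho^{\sigma/\kappa}$ times a smooth function of $\rho^2$. Moreover $\partial_\rho=N\partial_y+N^{-1}\partial_{t_*}$. It follows that each of the following is $\rho^{\sigma/\kappa}$ times a smooth function of $\rho^2$:

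- $u$, $\psi$, $h_{\rho\rho}$ and the tangential part of $h$;
- $h^\perp/\rho$ and $C/\rho^2$;
- the radial shift divided by $\rho$, and the tangential shift divided by $\rho^2$.

Remove the shift $\beta$ with the vector field $-\beta/\sigma$. This preserves the first two properties. Finally take $b=\sigma^{-1}i_{\partial_t}\delta F$, which satisfies $db=\delta F$ and is $O(\rho^{\operatorname{Re}\sigma/\kappa})$. ∎

### A.2 The second variation of $\mathcal F_0$

The scalar, vector and TT parts on $\Sigma$ are orthogonal for the second variation. For compactly supported variations we may fix the gauge freely.

The vector field $-\nabla H_T$ on $\Sigma$ removes the traceless scalar part, and adds $\varepsilon$ to $\eta$ and $\varepsilon'$ to $\varpi_0$. The traceless vector part is removed in the same way.

The vector field $\xi\partial_\tau$ changes $J_0$, $\eta$, $\nu-\frac nm\eta$ and $\varpi_0$ by
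$$\xi,\qquad -c\xi,\qquad \xi',\qquad -\frac{Lv}{nm}\xi .$$
Taking $\xi=\hat\eta/c$ removes $\eta$ and leaves the quantities (5.2).

Apart from the TT part, we may thus write
$$\gamma=m^{-2}v^{n/m}e^{2\lambda}d\tau^2+v^{1/m}\,\big|d\theta+\beta\,d\tau\big|_{g_\Sigma}^2 ,$$
where $\theta$ denotes coordinates on $\Sigma$. With $\varpi=\frac mn\operatorname{div}\beta$, the ADM form in $\tau$ is
$$\frac{\mathcal F_0}n=\int e^{-\lambda}\Big[\frac mn\big|(\nabla\beta)^\circ\big|^2-(c+\varpi)^2+|\Theta'-\beta\cdot\nabla\Theta|^2\Big]+ve^\lambda\Big[\frac{|\nabla\Theta|^2}{m^2}-1\Big].$$
Here $(\nabla\beta)^\circ$ is the symmetric traceless part of $\nabla\beta$.

The divergence-free part of $\beta$ and the components of $\delta\Theta$ orthogonal to $\mathbf e_0$ contribute non-negative terms. For a gradient $\beta$, the Bochner formula gives
$$\frac mn\int\big|(\nabla\beta)^\circ\big|^2=\Big(1-\frac nL\Big)\int\varpi^2 .$$
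Put $\Theta=-(\tau+J)\mathbf e_0$ and use $\int\beta\cdot\nabla J=-\frac nm\int\varpi J$. The second order terms are
$$\Big(1-\frac nL\Big)\varpi^2-\varpi^2+J'^2+\frac{2n}mJ\varpi+2\lambda(c\varpi-J')-v\lambda^2+\frac L{m^2}vJ^2 .$$
Now use the three identities
$$2\lambda(c\varpi-J')-v\lambda^2=\frac{(c\varpi-J')^2-\Gamma^2}v,$$
$$\frac{(c\varpi-J')^2}v+J'^2-\varpi^2=\frac{(cJ'-\varpi)^2}v,$$
$$\frac{(cJ'-\varpi)^2}v+\frac{2n}mJ\varpi=\frac{S^2}v-\frac n{m^2}vJ^2+\frac nm(cJ^2)' .$$
They give the integrand of (5.3), up to a total derivative.

Finally, let $2\mathsf H$ be a TT variation of $g_\Sigma$. By the second variation formula for the total scalar curvature [24, Chapter 4], it contributes
$$m\int\Big(|\mathsf H'|^2+\frac{L-2m}{m^2}\,v\,|\mathsf H|^2\Big)d\tau .$$
This is non-negative by (1.5), Hardy's inequality, and $v\le\tau^{-2}$. ∎

### A.3 Proof of Lemma 6.1 and of (6.3)

The background equations are
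$$\mathsf n\mathsf s=\tfrac12|\Phi'|^2-V,\qquad \mathsf s'=\mathsf s\mathsf d-|\Phi'|^2,\qquad (\mathsf N\mathsf S\mathsf d)'=0,\qquad \Phi''+(\mathsf n+\mathsf s)\Phi'=\nabla V . \tag{A.2}$$
They imply $\mathsf D'=-2\mathsf s\mathsf D-\mathsf d|\Phi'|^2$.

**Part 1.** A vector field with components $(\xi,\xi^x)$ changes $(A,C,E,\Psi)$ by
$$\big(\xi',\ \ \mathsf s\xi+\partial_x\xi^x,\ \ (\partial_x\xi^x)'-\mathsf k\xi,\ \ \Phi'\xi\big).$$
So it changes $I$ by $\mathsf D\xi$ and leaves $\mathcal Z$ invariant. We can thus reach the gauge $I=C=0$, in which $E=\Phi'\cdot\Psi-\mathsf sA$.

The linearized mean curvature of $\{l=\text{const}\}$ is $I-\Phi'\cdot\Psi$. The Gauss equation gives, for the three-dimensional constraint,
$$-\tfrac12\delta\mathcal H=I'+2\mathsf sI+\mathsf d\,\Phi'\cdot\Psi-\mathsf DA . \tag{A.3}$$
In this gauge the constraint is $A=\mathsf d\omega$, and then $E=\mathsf k\omega$.

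**Part 2.** When $C=0$, integration by parts turns the action into
$$\int\mathsf N\mathsf S\Big[-2\mathsf n\,e^{-A}(\mathsf s-E)+e^{-A}|\Phi'-\beta\partial_x\Phi|^2+e^A\big(\mathsf S^{-2}|\partial_x\Phi|^2+2V\big)\Big].$$
Its second variation is
$$\int\mathsf N\mathsf S\Big[|\Psi'|^2+\mathsf k|\Psi|^2+\nabla^2V(\Psi,\Psi)+2VA^2-2\mathsf nAE+2E\,\Phi'\!\cdot\!\Psi-2A\,\Phi'\!\cdot\!\Psi'+2A\,\nabla V\!\cdot\!\Psi\Big]. \tag{A.4}$$
Insert $T\mathcal Z$ and use
$$\Phi'\cdot\mathcal Z'=(\mathsf D\omega)'-\nabla V\cdot\mathcal Z+(\mathsf n+\mathsf s)\mathsf D\omega . \tag{A.5}$$
Since $\mathsf N\mathsf S\mathsf d$ is constant, the term $-2\mathsf d\,\omega(\mathsf D\omega)'$ integrates to $-\mathsf d\,\mathsf D'\omega^2$. The coefficient of $\omega^2$ is then
$$2V\mathsf d^2-2\mathsf n\mathsf d\mathsf k+2\mathsf k\mathsf D-\mathsf d\mathsf D'-2\mathsf d(\mathsf n+\mathsf s)\mathsf D=2\mathsf k^2+2\mathsf d\mathsf k(\mathsf s-2\mathsf n)+4V\mathsf d^2 .$$

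**Part 3.** We have
$$G=\int\frac{\mathsf S}{\mathsf N}\Big(|\Psi|^2-2AC+\frac{E^2}{2\mathsf k}\Big),\qquad X_{\mathcal Z}=\big(\mathsf d\omega-\omega',\ -\mathsf s\omega,\ 2\mathsf k\omega,\ \mathcal Z-\Phi'\omega\big).$$
Since $(\mathsf S/\mathsf N)'=-\mathsf d\,\mathsf S/\mathsf N$, one integration by parts gives
$$G(X_{\mathcal Z},Y)=\int\frac{\mathsf S}{\mathsf N}\big(\mathcal Z\cdot\Psi-\omega I\big)=\int\frac{\mathsf S}{\mathsf N}\,\mathcal Z\cdot\mathcal Z(Y).$$

**The lapse.** Since $\mathcal Z(Y_A)=0$, the equation tested against $Y_A$ is $q_k(T\mathcal Z+u\mathbf e_0,Y_A)=0$. By (2.2), (A.3) and (A.4), it reads
$$\mathsf Du=\big(2V\mathsf d+\mathsf n\mathsf s\mathsf d-\mathsf n\mathsf k-\mathsf s\mathsf D\big)\omega-\Phi'\cdot\mathcal Z'+\nabla V\cdot\mathcal Z .$$
Substituting (A.5) and using (A.2) gives (6.3). ∎
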